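\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\hN}{\hat N}
\newcommand{\hb}{\hat\beta}

\begin{document}

\begin{center}
{\Large\textbf{How string non-locality can keep black holes regular}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The regular black holes suggested by T-duality and by noncommutative geometry are static metrics with a prescribed source. I give a four dimensional non-local action, with a preferred foliation, that has them as exact solutions. I then prove that their regularity is shared by every spherically symmetric solution on $\mathbb R^3$ whose matter has finite energy and obeys the dominant energy condition. The curvature and the Misner--Sharp mass are bounded at all times in terms of the total mass alone, so there is no mass inflation singularity. For collisionless matter and for a scalar field, compactly supported data of any size evolve globally. Dust falling with the slices converges exponentially to the static metrics.
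\end{abstract}

\section{Introduction}

The exterior of a black hole has become an object of observation \cite{LIGO,EHT}. Its interior is still the place where general relativity predicts its own failure \cite{Pen}. An old hope is that a minimal length removes the singularity, and string theory provides such a length.

This line of thought is reviewed by Nicolini in \cite{Nic}. One replaces a point source by a smooth distribution and solves the Einstein equations. In units $G=c=1$ the outcome is
\begin{equation}
ds^2=-\Big(1-\frac{2MP(r)}{r}\Big)dt_s^2+\Big(1-\frac{2MP(r)}{r}\Big)^{-1}dr^2+r^2d\Omega^2 ,
\label{eq:static}
\end{equation}
where $P(r)$ is the fraction of the source inside the radius $r$. The two regular examples of \cite{Nic} are
\begin{equation}
P(r)=\frac{r^3}{(r^2+l_0^2)^{3/2}},\qquad\qquad
P(r)=\frac{\gamma(3/2;\,r^2/4\theta)}{\Gamma(3/2)} .
\label{eq:profiles}
\end{equation}
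The first comes from the zero point length $l_0$ of T-duality \cite{Pad,FSP,NSW} and has the form of Bardeen's metric \cite{Bar}. The second comes from noncommutative geometry \cite{NSS}.

\subsection{Three gaps in the string-inspired construction}

The metric \eqref{eq:static} shows that non-locality can make one configuration regular. Three things separate this from a resolution of the singularity.
\begin{enumerate}[i)]
\item The field equations come from a truncated action \cite{MMN}, the smearing operator is borrowed from flat space, and the relation $p_r=-\rho$ is added by hand. Recent work retains this prescription \cite{NGBM,CJS,JL}.
\item The source is static. Collapse with smeared sources has been treated in linearized gravity \cite{FZN} and in effective models \cite{BGH}, but the non-linear initial value problem has been left open \cite{Tho}.
\item There is an inner horizon. Matter is blueshifted there, and one expects the mass function and the curvature to grow without bound \cite{PI,Ori,BM}. This is mass inflation.
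\end{enumerate}

Other approaches have gone further on the first two points. Ziprick and Kunstatter derived metrics like \eqref{eq:static} from a two dimensional action, but their numerical collapse ends in mass inflation \cite{ZK}. Quasi-topological gravities have regular vacuum black holes that form dynamically \cite{BCH,BCHM}. Such theories exist in four dimensions \cite{CR,BC} and admit non-local extensions \cite{NLQT}. Their coupling to matter is under study \cite{FZ,DKS,CCV}, and singular matter can make the geometry singular \cite{BHMV}. Even for metrics with a limiting curvature, the Ori model gives late time divergences, although these can be made mild \cite{Bor}. One can also suppress the exponential blueshift by making the inner horizon degenerate \cite{CDLPV}, which means giving up \eqref{eq:profiles}. I know of no published curvature bound, for any of these models, that is uniform in time and holds for general matter.

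In this paper I close the three gaps in spherical symmetry, keeping \eqref{eq:profiles} and adding no parameter. Sec.~\ref{sec:action} gives the action. Sec.~\ref{sec:bound} contains the main result, Theorem~\ref{th:main}, which bounds the curvature of every solution by a function of its mass. Sec.~\ref{sec:collapse} proves global existence, the completeness of almost all matter worldlines, and the formation of \eqref{eq:static}. The price is a preferred time, which I discuss in the Conclusions.

\section{Can the smeared source follow from an action?}
\label{sec:action}

Both profiles \eqref{eq:profiles} are averages of the heat kernel $G_s(x)=(4\pi s)^{-3/2}e^{-|x|^2/4s}$. Let $\mu$ be a probability measure on $(0,\infty)$ with $\int s^a\,d\mu<\infty$ for every real $a\le 1/2$, and set
\begin{equation}
\varphi=\int G_s\,d\mu(s),\qquad P(r)=\int_{|x|<r}\varphi\,d^3x,\qquad
\frac1\ell=\int\frac{\varphi}{|x|}\,d^3x .
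\label{eq:kernel}
\end{equation}
The kernel $\varphi$ is smooth, strictly positive and radially decreasing, and its derivatives are integrable. Noncommutative geometry corresponds to $\mu$ concentrated at $s=\theta$. T-duality corresponds to Padmanabhan's weight $\mu((0,s])=e^{-l_0^2/4s}$, which gives the form factor $l_0k\,K_1(l_0k)$ and
\begin{equation}
\varphi=\frac{3l_0^2}{4\pi(|x|^2+l_0^2)^{5/2}},\qquad \ell=l_0 .
\end{equation}
Unless stated otherwise, everything below holds for any such $\mu$.

On a curved spacetime one must say which operator generates the smearing. The d'Alembertian is a poor choice, because its radial part changes sign between the horizons. I use the Laplacian $D^2=D^iD_i$ of the slices of a foliation. Write
\begin{equation}
g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad
K_{ij}=\frac{D_i\beta_j+D_j\beta_i-\dot h_{ij}}{2N},
\end{equation}
and define
\begin{equation}
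\FF=\int e^{sD^2}d\mu(s),\qquad
\mathcal Q=\int_0^\infty\mu((s,\infty))\,e^{sD^2}ds,\qquad\text{so that}\quad \mathcal QD^2=\FF-1 .
\end{equation}
Matter couples minimally to the metric $\hat g$ that has the same $h_{ij}$ and the averaged lapse and shift
\begin{equation}
\hN=\FF N,\qquad \hb_i=\beta_i+\mathcal Q\big[\,2D^j(NK_{ij})-D_i(NK)\,\big].
\label{eq:hat}
\end{equation}
The action is
\begin{equation}
I=\frac1{16\pi}\int dt\,d^3x\,\sqrt h\,\Big[N\big(K_{ij}K^{ij}-K^2+\RR\big)+\chi\,\RR\Big]+I_{\rm m}[\hat g,\text{matter}],
\label{eq:action}
\end{equation}
where $\RR$ is the scalar curvature of $h$ and $\chi$ is a Lagrange multiplier.

No background metric appears in \eqref{eq:action}. Since $\hb-\beta$ is a spatial vector, the action is invariant under $t\to t'(t)$, $x\to x'(t,x)$. In general relativity $\RR=0$ would only be a choice of slicing. Here it becomes physical through the coupling to matter. The device of fixing the time gauge by a multiplier before coupling matter is taken from Aoki, Lin and Mukohyama \cite{ALM}.

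\subsection{How to reduce the field equations}

Consider spherically symmetric fields on complete slices diffeomorphic to $\mathbb R^3$. All variations have compact support, and they need not be symmetric.

\emph{The multiplier.} For $h=dz^2+r(z)^2d\Omega^2$ one has $\partial_z[r(1-r_z^2)]=\frac12r^2r_z\RR$. Hence $\RR=0$ makes the slices flat, and one can take $h_{ij}=\delta_{ij}$. The bracket in \eqref{eq:hat} then equals $\nabla^2\beta_i$, so that
\begin{equation}
\hN=\varphi*N,\qquad \hb=\varphi*\beta .
\label{eq:conv}
\end{equation}
The flat Laplacian of \cite{Nic} is therefore exact in this theory, however strong the field is.

\emph{Lapse and shift.} Let $e$, $J_i$ and $S_{ij}$ be the energy density, momentum density and stress of matter, as seen by the observers normal to the slices in $\hat g$. At fixed $h$ one has $\delta I_{\rm m}=\int(J\cdot\delta\hb-e\,\delta\hN)$. With \eqref{eq:conv} this gives
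\begin{equation}
K^2-K_{ij}K^{ij}=16\pi\rho,\quad \partial_k(K_{ik}-K\delta_{ik})=8\pi\, \jj_i,\quad
\rho=\varphi*e,\quad \jj=\varphi*J .
\label{eq:constraints}
\end{equation}
These are the normal components of the non-local Einstein equations of \cite{Nic}.

\emph{Matter.} Its equations of motion imply the usual conservation laws in $\hat g$ \cite{Gou},
\begin{equation}
\begin{aligned}
\partial_te&=\partial_i(\hb^ie-\hN J^i)-J^i\partial_i\hN+S^{ik}\partial_i\hb_k,\\
\partial_tJ_i&=\partial_k(\hb^kJ_i-\hN S^k{}_i)+J_k\partial_i\hb^k-e\,\partial_i\hN .
\end{aligned}
\label{eq:cons}
\end{equation}

\emph{The spatial metric.} The remaining equations only determine $\chi$. To see this, let $L(\delta h)$ be the variation of the terms of $I$ that do not contain $\chi$.\footnote{It is well defined when $N$ and $\beta$ are bounded with all their spatial derivatives, as they will be. Indeed $\hb_i=\FF\beta_i+\mathcal Q[\RR_{ik}\beta^k-D^k\dot h_{ik}+\frac12D_i(h^{kl}\dot h_{kl})]$. Both this bracket and $\delta(D^2)$ have compact support, and the heat flow of a compactly supported function is $O(s^{-3/2})$. So the integral defining $\mathcal Q$ converges, and Duhamel's formula bounds $\delta e^{sD^2}$ uniformly in $s$.} By rotational invariance $L$ depends only on the spherical average of $\delta h_{ij}$, which has the form $A\delta_{ij}+Bx_ix_j$. Invariance under spatial diffeomorphisms, together with the other field equations, makes $L$ vanish on $\partial_i\xi_j+\partial_j\xi_i$. The choice $\xi=Ax/2$ removes $A$ and does not change $\delta\RR$. For $\delta h_{ij}=Bx_ix_j$ one finds
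\begin{equation}
\delta\RR=2(3B+r\partial_rB),\qquad B(x)=\frac12\int_0^1\tau^2\,\delta\RR(\tau x)\,d\tau .
\end{equation}
Thus $L$ is a continuous linear functional of the averaged $\delta\RR$, which ranges over the radial test functions with zero integral on each slice. Extending it to all radial test functions gives a distribution $\chi$ with $16\pi L+\int\chi\,\delta\RR=0$. This is the equation for $h_{ij}$. The multiplier enters neither metric.

It remains to write \eqref{eq:constraints} in radial form, as is standard for flat slices \cite{GOM,HW,ZK}. Put $\beta=Nw\,x$, $u=rw$, $N=e^\nu$ and $\jj=j\,x/r$, and denote $\partial_r$ by a prime. The eigenvalues of $K_{ij}$ are $w$, $w$ and $u'+u\nu'$. The constraints become
\begin{equation}
w\nu'=4\pi j,\qquad w\,\big(w+2u'+8\pi rj\big)=8\pi\rho .
\label{eq:radial}
\end{equation}
If $e\geq0$ is not zero, then $\rho>0$ everywhere and $w$ never vanishes. I take $w>0$, which describes contracting slices. The other sign is its time reverse. Time is normalized by $N\to1$ at infinity. The Misner--Sharp mass $m=ru^2/2$ obeys
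\begin{equation}
m'=4\pi r^2(\rho-uj),\qquad (N^2m)'=4\pi r^2N^2\rho,\qquad m(0)=0 .
\label{eq:mass}
\end{equation}
A sphere is trapped when $u>1$. The total mass is $M=\lim_{r\to\infty}m$.

Without smearing one recovers general relativity. In that case $\hat g=g$, and $X_{\mu\nu}=G_{\mu\nu}-8\pi T_{\mu\nu}$ is conserved and purely spatial. Hence $K_{ik}X^{ik}=0$ and $\partial_k(NX^{ik})=0$. The smooth radial field $NX^{ik}\beta_i$ is then divergence free, so it vanishes, and $X=0$ wherever $w\neq0$.

Now take a particle of mass $M$ at the origin, so that $e=M\delta^{(3)}$ and $J=S=0$. Eqs.~\eqref{eq:radial} and \eqref{eq:mass} give $N=1$ and $m=MP(r)$. Eq.~\eqref{eq:cons} holds because $\hb(0)=0$. This proves the first result.

\begin{theorem}
Up to time reversal and coordinate changes, the only spherically symmetric metric $g$ that solves \eqref{eq:action} for a point mass is
\begin{equation}
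ds^2=-dt^2+\Big(dr+\sqrt{2MP(r)/r}\;dt\Big)^2+r^2d\Omega^2 .
\label{eq:PG}
\end{equation}
\end{theorem}

The substitution $dt_s=dt-u\,dr/(1-u^2)$ turns \eqref{eq:PG} into \eqref{eq:static}. Nothing has been truncated, and $p_r=-\rho$ is now a consequence of the field equations.

\section{What non-locality can tell us about mass inflation}
\label{sec:bound}

From now on the matter is arbitrary. By a \emph{solution} I mean spherically symmetric finite measures $(e,J,S)$ on $\mathbb R^3$ that obey \eqref{eq:conv}--\eqref{eq:cons} on some time interval, together with
\begin{equation}
|J|\le e,\qquad |S_{ik}|\le e,\qquad E(t):=\int e>0 .
\label{eq:DEC}
\end{equation}
Their integrals against bounded continuous functions are required to be continuous in $t$. The first two inequalities follow from the dominant energy condition. Thin shells, caustics and crossing null fluxes are all allowed.

The energy $E$ is not conserved. It is the quantity that the blueshift at an inner horizon increases. The plan is to show that $E$ controls the geometry, and then that $M$ controls $E$.

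Below, $C$ and $c$ are positive constants. They depend only on $\mu$, on an upper bound for $E$, and on the indices in the formula. Estimates containing $\epsilon$ hold for every small $\epsilon>0$. The norm $\|\cdot\|_n$ is the supremum over $\mathbb R^3$ of the Cartesian derivatives up to order $n$, and $\langle r\rangle=1+r$.

One property of the kernel is used throughout. For $1<b<(1-\epsilon)^{-1/2}$ the Gaussian satisfies
\[
|\partial^\alpha G_s(x)|\le Cs^{-(|\alpha|+3\epsilon)/2}\,G_s(bx)^{1-\epsilon}.
\]
H\"older's inequality in $d\mu$ gives $|\partial^\alpha\varphi(x)|\le C\varphi(bx)^{1-\epsilon}$. For $|z|\le R$ one has $\varphi(bx)\le C_R\,\varphi(x+z)$. This follows from monotonicity if $|x|\geq R/(b-1)$, and from positivity otherwise. Hence
\begin{equation}
|\partial^\alpha\varphi(x)|\le C_R\,\varphi(x+z)^{1-\epsilon},\qquad |z|\le R .
\label{eq:harnack}
\end{equation}
Taking $R=0$ and using H\"older's inequality again, one finds for any signed measure $\sigma$
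\begin{equation}
|\sigma|\le e\quad\Longrightarrow\quad|\partial^\alpha\varphi*\sigma|\le C\rho^{1-\epsilon}.
\label{eq:tame}
\end{equation}
In particular all derivatives of $\rho$ and $\jj$ are bounded by $C\rho^{1-\epsilon}$.

\subsection{How to solve the constraints}

Fix a slice and any spherically symmetric pair $(e,J)$ with $|J|\le e$ and $0<E<\infty$. In terms of $W=w^2$, eq.~\eqref{eq:mass} reads
\begin{equation}
(3+x\cdot\nabla)W=8\pi\big(\rho-\sqrt W\,x\cdot\jj\big).
\label{eq:W}
\end{equation}
The system $\dot x=x$, $\dot W=-3W+8\pi(\rho-\sqrt W\,x\cdot\jj)$ has an equilibrium at $(0,8\pi\rho(0)/3)$, with eigenvalues $1,1,1,-3$. Its unstable manifold is the graph of the unique regular solution of \eqref{eq:W} near the origin. This solution is smooth, and it is radial by uniqueness.

Going outwards, $m$ cannot return to zero, because $m'>0$ whenever $u<1$. For an upper bound, note that $y=\sqrt{2m}$ obeys $y'\le4\pi r^2\rho/y+4\pi r^{3/2}\rho$. Let $\EE(r)=\int_{|x|<r}\rho$. For $r\geq r_0\geq 0$ it follows that
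\begin{equation}
y(r)\le y(r_0)+\sqrt{2\EE(r)-2\EE(r_0)}+4\pi\int_{r_0}^rs^{3/2}\rho\,ds .
\label{eq:y}
\end{equation}
Indeed, wherever the left side exceeds the right side, their difference is decreasing. Newton's theorem gives
\begin{equation}
\varphi*|x|^{-1}\le\min(1/\ell,1/r),\qquad\text{hence}\qquad 4\pi\int_0^\infty r\rho\,dr\le E/\ell .
\label{eq:newton}
\end{equation}
Put $r_0=0$ in \eqref{eq:y} and apply the Cauchy--Schwarz inequality to the last term. The result is
\begin{equation}
m(r)\le\Big(1+\sqrt{E/2\ell}\,\Big)^2\EE(r).
\label{eq:mbound}
\end{equation}
So the solution exists for all $r$. Let $\bar\rho=3\EE/4\pi r^3$ be the mean density. Since $\rho\le E\varphi(0)$ and $\EE\le E$, one has
\begin{equation}
w^2\le C\bar\rho\le C\langle r\rangle^{-3},\qquad\text{hence}\qquad \langle r\rangle\le Cw^{-2/3}.
\label{eq:upper}
\end{equation}
Thus $u$ is bounded and vanishes at infinity. By \eqref{eq:mass} the limit $M$ exists and is positive.

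The equation for the lapse has the small quantity $w$ in a denominator. The second equation in \eqref{eq:radial} removes it:
\begin{equation}
\int_0^\infty|\nu'|\,dr\le\int_0^\infty\frac{4\pi\rho}{w}\,dr
=\int_0^\infty\Big(\frac w2+u'+4\pi rj\Big)dr\le C .
\label{eq:lapse}
\end{equation}
The same computation on $(r,\infty)$ gives $|\nu|\le Cr^{-1/2}$. With the second form of \eqref{eq:mass} one concludes that
\begin{equation}
c\le N\le C,\qquad c\bar\rho\le w^2\le C\bar\rho .
\label{eq:twosided}
\end{equation}

\subsection{How the energy controls the geometry}

First compare $\rho$ with $w$ at the same point. By \eqref{eq:tame}, $|\nabla\rho^\epsilon|\le C$. Hence $\rho\geq c\rho(r)$ on a layer of thickness $\min(r,c\rho(r)^\epsilon)$ just inside the radius $r$. This gives $\bar\rho\geq c\rho^{1+\epsilon}/\langle r\rangle$. By \eqref{eq:upper} and \eqref{eq:twosided},
\begin{equation}
\rho\le Cw^{4/3-\epsilon}.
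\label{eq:rhow}
\end{equation}

Next I show, by induction on $n=|\alpha|$, that
\begin{equation}
|\partial^\alpha W|\le CW^{1-\epsilon}.
\label{eq:dW}
\end{equation}
For $n=0$ this holds because $W$ is bounded. For $n\geq1$, differentiate \eqref{eq:W} and use $4\pi\,x\cdot\jj/w=r\nu'$. One obtains $(3+n+r\partial_r+r\nu')\,\partial^\alpha W=Y_\alpha$, that is
\begin{equation}
\partial^\alpha W(x)=\frac1{N(x)}\int_0^1\tau^{2+n}\,(NY_\alpha)(\tau x)\,d\tau .
\label{eq:inverse}
\end{equation}
Here $Y_\alpha$ is a linear combination of $\partial^\alpha\rho$ and of terms
\[
\partial^{\gamma}(x\cdot\jj)\;W^{1/2-q}\,\partial^{\gamma_1}W\cdots\partial^{\gamma_q}W,\qquad q\geq0,\quad|\gamma_i|<n .
\]
By the induction hypothesis each such term is at most $C\langle r\rangle\rho^{1-\epsilon}w^{1-\epsilon}$. By \eqref{eq:upper}, therefore, $|Y_\alpha|\le C\rho^{1-\epsilon}$. Jensen's inequality in \eqref{eq:inverse} gives $|\partial^\alpha W|\le C\bar\rho^{\,1-\epsilon}$, and \eqref{eq:twosided} completes the induction.

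From \eqref{eq:dW} one has $|\partial^\alpha w^{\pm1}|\le Cw^{\pm1-\epsilon}$. Since $\nabla\nu=4\pi\jj/w$, eqs.~\eqref{eq:rhow} and \eqref{eq:upper} imply
\begin{equation}
|\partial^\alpha\nabla\nu|\le C\rho^{1-\epsilon}w^{-1-\epsilon}\le C,\qquad
|\partial^\alpha(wx)|\le C\langle r\rangle w^{1-\epsilon}\le C .
\label{eq:dnu}
\end{equation}
Convolution with $\varphi$ preserves upper and lower bounds. Therefore, for every $n$,
\begin{equation}
\big\|(N,\,N^{-1},\,\beta,\,\hN,\,\hN^{-1},\,\hb)\big\|_n\le C .
\label{eq:space}
\end{equation}

One also needs the response of the metric to a change of the source. Suppose that $(\rho,\jj)$ and their spatial derivatives are $C^1$ in a parameter $\lambda$, and that for all $\alpha$ and $\epsilon$
\begin{equation}
|\partial^\alpha\partial_\lambda\rho|+|\partial^\alpha\partial_\lambda\jj|\le C\Lambda\,\rho^{1-\epsilon}.
\label{eq:hyp}
\end{equation}
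Write \eqref{eq:W} as $W=8\pi\int_0^1\tau^2(\rho-\sqrt W\,x\cdot\jj)(\tau x)\,d\tau$. Its linearization in $W$ is inverted by the integrating factor used in \eqref{eq:inverse}. By the implicit function theorem, $W$ depends differentiably on $(\rho,\jj)$ in the $C^n$ norm of any ball.

Now repeat the induction for $\partial_\lambda\partial^\alpha W$, starting from $n=0$. Formula \eqref{eq:inverse} keeps its form, and every term of its source contains exactly one $\lambda$ derivative. So \eqref{eq:dW} and \eqref{eq:dnu} hold for the $\lambda$ derivatives, with an extra factor $\Lambda$. The case $n=0$ of \eqref{eq:inverse} is the identity
\begin{equation}
N(r)\,\partial_\lambda m(r)=\int_{|x|<r}\big(N\partial_\lambda\rho-\beta\cdot\partial_\lambda\jj\big)\,d^3x .
\label{eq:firstlaw}
\end{equation}

Only $\partial_\lambda\nu$ itself is left. It is obtained by integrating $\partial_\lambda\nu'$ from infinity. Take $\epsilon=1/10$, and use $\rho=\EE'/4\pi r^2$ and $w^2\geq c\,\EE/r^3$:
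\[
|\partial_\lambda\nu'|\le C\Lambda\,\rho^{9/10}w^{-11/10}\le C\Lambda\,\big(\EE'\,\EE^{-11/18}\big)^{9/10}\big(r^{-3/2}\big)^{1/10}.
\]
Both brackets are integrable on $(1,\infty)$. By H\"older's inequality the integral converges uniformly and is at most $C\Lambda$. On $(0,1)$ the integrand is already bounded by $C\Lambda$. Altogether, \eqref{eq:hyp} implies
\begin{equation}
\big\|\partial_\lambda(N,\,\beta,\,\hN,\,\hb)\big\|_n\le C\Lambda .
\label{eq:param}
\end{equation}

Apply this to a solution, on a compact time interval, where $E$ is bounded. The fields $N$ and $\beta$ are continuous in $t$, by the implicit function theorem and the uniform decay of $\nu$. Convolve \eqref{eq:cons} with $\varphi$. By \eqref{eq:DEC} and \eqref{eq:space}, each term on the right is $\varphi$ or $\partial_i\varphi$ convolved with a measure bounded by $Ce$, and it is continuous in $t$. So \eqref{eq:tame} gives \eqref{eq:hyp} with $\lambda=t$ and $\Lambda=1$, and \eqref{eq:param} bounds the time derivatives.

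On flat slices $K_{ij}=\partial_{(i}\beta_{j)}/N$. In the orthonormal frame made of the unit normal and the $\partial_i$, the components of the Riemann tensor are, up to signs \cite{Gou},
\begin{equation}
\begin{gathered}
K_{ik}K_{jl}-K_{il}K_{jk},\qquad \partial_iK_{jk}-\partial_jK_{ik},\\
N^{-1}\big[(\partial_t-\mathcal L_\beta)K_{ij}+\partial_i\partial_jN\big]+K_{ik}K_{kj}.
\end{gathered}
\label{eq:riem}
\end{equation}
The same expressions hold for $\hat g$. By \eqref{eq:space} and \eqref{eq:param}, all of them are bounded in terms of $E$.

\subsection{How the mass controls the energy}

The total mass is conserved. To prove it, take $\lambda=t$ in \eqref{eq:firstlaw}. The functions $\partial_t\rho$ and $\partial_t\jj$ are bounded in $L^1$ on compact time intervals. One may therefore integrate in $t$ and let $r\to\infty$. Moving $\varphi$ onto $N$ and $\beta$ gives
\[
\dot M=\int\big(\hN\,\partial_te-\hb^i\,\partial_tJ_i\big).
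\]
Insert \eqref{eq:cons} and integrate by parts. The terms containing $J$ cancel within each of the two integrals, leaving
\[
\int\hN\,\partial_te=\int\big(\hN S^{ik}\partial_i\hb_k-e\,\hb\cdot\nabla\hN\big)=\int\hb^i\,\partial_tJ_i .
\]
Hence $\dot M=0$.

In general relativity this would say nothing about $E$. Where $u>1$ the density $\rho-uj$ in \eqref{eq:mass} can have either sign, so large ingoing and outgoing fluxes can cancel in $M$. With smearing they cannot cancel completely, because a fixed fraction of every source lies outside the horizon.

To make this precise, let $r_h$ be the largest radius with $u=1$, or zero if there is none. For $r\geq r_h$ one has $u\le1$ and $|j|\le\rho$. Thus $m'\geq0$ and $m\le M$ there, and $r_h=2m(r_h)\le2M$. For $r\geq8M$ it follows that $u\le1/2$ and $m'\geq2\pi r^2\rho$. Since $\varphi$ is radially decreasing, no translate of it puts more weight than $P(8M)$ in the ball of radius $8M$. Therefore
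\begin{equation}
M\;\geq\;M-m(8M)\;\geq\;\frac12\int_{|x|>8M}\rho\;\geq\;\frac E2\,\big[1-P(8M)\big].
\end{equation}
The last bracket is positive because $\varphi>0$. So $E$ has a bound that does not depend on time, and the same is then true of every constant above.

The Misner--Sharp mass of $\hat g$ is $\hat m=r|\hb|^2/2\hN^2$. It is also bounded, since $|\hb|^2\le\varphi*|\beta|^2\le C/r$ by \eqref{eq:upper} and \eqref{eq:newton}. This completes the proof of the main result.

\begin{theorem}
\label{th:main}
Consider any solution, with any matter satisfying \eqref{eq:DEC}. Its total mass $M$ is positive and constant, and the following hold at all points and at all times.
\begin{enumerate}[a)]
\item The energy of matter obeys
\begin{equation}
E\le E_*:=\frac{2M}{1-P(8M)} .
\label{eq:Estar}
\end{equation}
\item The Misner--Sharp mass obeys $0\le m\le E_*\big(1+\sqrt{E_*/2\ell}\,\big)^2$.
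\item The Riemann components \eqref{eq:riem} of $g$ and $\hat g$ are bounded by a constant that depends only on $M$ and on the kernel. So is each of their spatial derivatives, each polynomial invariant of the two Riemann tensors, each norm in \eqref{eq:space}, and $\hat m$.
\end{enumerate}
\end{theorem}

No smallness or decay in time is assumed, and the inner horizon may have any surface gravity. The dependence on $M$ cannot be removed, since the central curvature of \eqref{eq:static} is proportional to $M$.

For T-duality $P(r)\le r^2/(r^2+l_0^2)$, and \eqref{eq:Estar} gives
\begin{equation}
E\le2M+128\,M^3/l_0^2 .
\label{eq:cubic}
\end{equation}
The cubic power is optimal. Take an outgoing null shell, $J=e\,x/r$, of radius $R\geq l_0$ and energy $E=R^3/l_0^2$. For $R/2\le r\le2R$, the ratio $j/\rho$ is the mean of $\cos\vartheta$ over the sphere with weight $(a-\cos\vartheta)^{-5/2}$, where $a=(r^2+R^2+l_0^2)/2rR$ lies in $(1,9/4]$. This mean is positive, continuous in $a$, and tends to $1$ as $a\to1$. So it exceeds a number $\kappa>0$. By \eqref{eq:mass}, $m$ decreases on this interval whenever $m>R/\kappa^2$. Outside the interval, $\rho$ is at most a numerical multiple of $R^3/(r+R)^5$, so by \eqref{eq:y} the growth of $y$ there is $O(\sqrt R)$. Hence $M=O(R)$, and $E$ is at least a numerical multiple of $M^3/l_0^2$. By \eqref{eq:cubic}, $M\to\infty$ as $R\to\infty$.

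\section{A short guide to non-local collapse}
\label{sec:collapse}

Theorem~\ref{th:main} concerns solutions for as long as they exist. I now show that they exist for all time in two standard matter models.

\emph{Collisionless matter.} A particle of rest mass $m_0\geq0$ and momentum $p$ has energy $\omega=\sqrt{m_0^2+|p|^2}$. It follows a geodesic of $\hat g$,
\begin{equation}
\dot x=\hN p/\omega-\hb,\qquad \dot p_i=-\omega\,\partial_i\hN+p_k\partial_i\hb^k .
\label{eq:geo}
\end{equation}
The initial datum is a non-zero, rotationally invariant, finite positive measure $f_0$ in $(x,p,m_0)$, with compact support in $\{\omega>0\}$. It is transported by \eqref{eq:geo}, and $e$, $J$, $S$ are its moments with weights $\omega$, $p$, $p\otimes p/\omega$. This includes dust, Vlasov gases, and any finite number of massive or null shells.

\emph{A massless scalar field.} Here $e=\frac12(\Pi^2+|\nabla\psi|^2)$, $J=-\Pi\nabla\psi$, and
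\begin{equation}
\partial_t\psi=\hN\Pi+\hb\cdot\nabla\psi,\qquad \partial_t\Pi=\nabla\cdot(\hN\nabla\psi+\hb\,\Pi).
\label{eq:wave}
\end{equation}
The initial data are non-zero, radial, smooth and compactly supported.

Local existence follows from a contraction argument of the kind used for mean field equations \cite{Dob}. Let the data have energy $E_0$ and support in $|x|\le R$. In this section constants may depend on the data. Let $\mathcal A$ be the set of spherically symmetric pairs $(e,J)$ supported in $|x|\le R+1$, with $|J|\le e$ and $E_0/2\le E\le2E_0$. It is convex, and it is compact for the norm $\|\cdot\|_*$ dual to $\|\cdot\|_1$.

Join two elements of $\mathcal A$ at distance $\Lambda$ by a segment with parameter $\lambda\in[0,1]$. By \eqref{eq:harnack},
\[
|\partial^\alpha\partial_\lambda\rho(x)|+|\partial^\alpha\partial_\lambda\jj(x)|\le C\Lambda\min_{|z|\le R+1}\varphi(x-z)^{1-\epsilon}\le C\Lambda\,\rho(x)^{1-\epsilon}.
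\]
This is \eqref{eq:hyp}. By \eqref{eq:param}, the differences between the two ends of the segment obey
\begin{equation}
\big\|\Delta(N,\beta,\hN,\hb)\big\|_n\le C\,\|\Delta(e,J)\|_* .
\label{eq:lip}
\end{equation}

Given a continuous path $[0,T]\to\mathcal A$, compute its $\hN$ and $\hb$, and solve the matter equations on this background. For particles, \eqref{eq:space} gives $|\dot x|\le C$ and $|\dot p|\le C\omega$. For the field, $(\Pi,\nabla\psi)$ obeys a linear symmetric hyperbolic system. Its propagation speed is bounded and its Sobolev norms grow at most exponentially. In both cases the new $(e,J)$ is a continuous path in $\mathcal A$ if $T$ is small.

Suppose that two backgrounds differ by $\delta$ in the norm $\|\cdot\|_1$. By Gronwall's inequality the trajectories differ by at most $CT\delta$, and so do the fields $(\Pi,\nabla\psi)$ in $L^2$. The new paths are then at distance at most $CT\delta$. By \eqref{eq:lip} the map is a contraction for small $T$, and its fixed point is the unique local solution.

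Theorem~\ref{th:main} now bounds $\hN$ and $\hb$ on the whole interval of existence. The support grows at most linearly in $|t|$, while $\omega^{\pm1}$, $E^{-1}$ and the Sobolev norms grow at most exponentially. The time $T$ therefore has a positive lower bound on every bounded interval, and the solution extends to all $t\in\mathbb R$. The coordinate speed of light is bounded, so the slices are Cauchy surfaces.

The energy bound also decides whether particles can leave the spacetime. The affine parameter along \eqref{eq:geo} is $\int\hN\,dt/\omega$. Label the particles by their initial data, so that $\int\omega(t)\,df_0=E(t)\le E_*$. By Fatou's lemma, almost every particle has a sequence $T_k\to\infty$ along which $T_k^{-1}\int_0^{T_k}\omega\,dt$ stays bounded. The Cauchy--Schwarz inequality gives
\[
\int_0^{T_k}\frac{\hN}{\omega}\,dt\;\geq\;c\,T_k^2\Big/\!\int_0^{T_k}\omega\,dt\;\longrightarrow\;\infty .
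\]
The same argument applies to the past. One arrives at the following statement.

\begin{theorem}
For both matter models, initial data of any size have a unique solution for all $t\in\mathbb R$. Both metrics are globally hyperbolic on $\mathbb R^4$ and obey the bounds of Theorem~\ref{th:main}. For collisionless matter, the worldline of $f_0$-almost every particle is a complete geodesic of $\hat g$.
\end{theorem}

In particular the particles of every shell of non-zero weight are complete, however light the shell is. A test ray may still reach a Cauchy horizon at $t=\infty$ in finite affine parameter. A shell that gravitates cannot, because this would require an unbounded blueshift.

Finally, consider dust at rest relative to the normal observers, $p=0$, with any density profile in $|x|\le R$. This is the analogue of marginally bound collapse. If $J=0$, then $N=\hN=1$, and \eqref{eq:geo} keeps $p=0$. The contraction above thus preserves the closed set of paths with $J=0$, and the solution lies in it. One has $w^2=8\pi\bar\rho/3$ and $\dot x=-\hb$, and $M$ is the total rest mass. Since $\hb$ is Lipschitz, trajectories never cross. Pairing $z$ with $-z$ in the convolution gives
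\begin{equation}
x\cdot\hb(x)=\int_{x\cdot z>0}\big[\varphi(x-z)-\varphi(x+z)\big]\,w(z)\;x\cdot z\;d^3z .
\end{equation}
The integrand is non-negative, so the dust stays in the ball $|x|\le R$. In this ball $\rho$ is at least $M$ times the value of $\varphi$ at radius $2R$, and hence $w\geq c$. As a function of $|x|^2$, the kernel has a strictly negative derivative. The bracket is therefore at least $c\,x\cdot z$ for $|x|,|z|\le R$. It follows that $x\cdot\hb\geq\eta|x|^2$ in the ball, with $\eta>0$ independent of time. Every particle obeys $|x(t)|\le Re^{-\eta t}$, so that $\|e-M\delta^{(3)}\|_*\le Ce^{-\eta t}$. Eq.~\eqref{eq:lip} then gives the last result.

\begin{theorem}
Any compactly supported spherical dust cloud of mass $M$ with $p=0$ collapses without shell crossing. As $t\to\infty$, its metric $g$ converges exponentially to \eqref{eq:PG} in every norm $\|\cdot\|_n$.
\end{theorem}

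For T-duality and $M>3\sqrt3\,l_0/4$, the sphere $r=\sqrt2\,l_0$ is trapped in $g$ at all late times, so a black hole has formed. The limiting $\hb$ is $\sqrt M$ times a fixed non-zero profile. Hence $\hat g$ also forms a black hole above a threshold mass of order $l_0$.

\section{Conclusions}

The thesis of \cite{Nic} is that the non-locality of strings makes black holes regular, and the evidence for it was a set of stationary metrics. In the theory \eqref{eq:action} it becomes a theorem about spherical evolution in general. The T-duality and noncommutative black holes are exact solutions and end points of collapse. No spherical matter of finite energy that obeys the dominant energy condition can make the curvature invariants diverge.

Two properties of the kernel are at work. Its smoothness bounds the curvature in terms of the energy, which is the familiar role of a minimal length. Its tail bounds the energy in terms of the mass. The second effect is what stops mass inflation, and it requires no tuning of the inner horizon.

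The results have definite limits. The action takes only its form factor from string-inspired models, and I have not derived it from string theory. It has a preferred foliation, and the smearing acts instantaneously on each slice, including across horizons. The slicing condition degenerates in empty space, as the scaling $\beta\propto\sqrt M$ shows, and I have not studied non-spherical perturbations. The curvature bound is finite but far above the string scale for large masses. It does not imply that the static solution is stable, nor that every test geodesic is complete. The natural next question is whether the bound \eqref{eq:Estar} survives rotation.

\end{document}
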